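\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide,hyperref}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\GL}{GL}
\newcommand{\D}{\mathsf D}
\newcommand{\QC}{\mathsf{QC}}
\newcommand{\kk}{\mathsf k}
\newcommand{\sym}{\mathfrak S}
\newcommand{\reg}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
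\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fH}{\mathfrak H}
\newcommand{\IB}{\mathbb B}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\bE}{\mathbf E}

\begin{document}

\title{Semi-Orthogonal Decompositions of Symmetric Powers from Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krug embedded the derived categories of many moduli spaces $M$ of objects on a variety $X$ into the symmetric powers of $\D(X)$. Under the same hypothesis, we embed the product of $\D(M)$ with the $\ell$-th symmetric power into the $N$-th one. Our functor is fully faithful exactly when $N\ge \dim M+2\ell$, and the images for different $\ell$ are semi-orthogonal. For semistable sheaves on curves and del Pezzo surfaces, we obtain a longer decomposition involving products of window categories of moduli stacks. The decomposition of Polishchuk and Van den Bergh is the case of torsion sheaves on a curve. On curves and on the projective plane, the residual category carries an asymptotically negligible part of the Hochschild homology.
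\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $\kk$ of characteristic zero. The equivariant derived category $\D_{\sym_N}(X^N)$ is the $N$-th symmetric power of $\D(X)$. For a surface, it is equivalent to the derived category of the Hilbert scheme $X^{[N]}$; see \cite{BKR}, \cite{Hai}. Krug \cite{Kr} recently found that these categories contain the derived categories of many moduli spaces. In this paper, we show that his embedding is the first term of a long semi-orthogonal decomposition.

We first recall his result. Let $M$ be a smooth projective variety of dimension $d$, and let $\cU\in\D(M\times X)$ be an object whose fibres satisfy
\begin{equation}\label{eq:A}
\Hom^*(\cU_s,\cU_t)\cong
\begin{cases}
\kk[0]\oplus\kk^{d}[-1]&\text{if }s=t,\\
\kk^{d-1}[-1]&\text{if }s\ne t.
\end{cases}\tag{A}
\end{equation}
Write $\cU^{\lhd n}\in \D_{\sym_n}(M\times X^n)$ for its $n$-th box power relative to $M$. By \cite[Thm.~1.1]{Kr}, the Fourier--Mukai transform $I_n\colon\D(M)\to\D_{\sym_n}(X^n)$ along $\cU^{\lhd n}$ is fully faithful for $n\ge d$. For all $n,\ell\ge0$, we construct functors
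\[
I_{n,\ell}\colon\D_{\sym_\ell}(M\times X^\ell)\to\D_{\sym_{n+\ell}}(X^{n+\ell})\quad\text{with}\quad I_{n,0}=I_n\,.
\]
To describe orthogonal complements, we write $A\cdot A'$ for the object induced from $A\boxtimes A'$ to the full symmetric group. For $A\in\D_{\sym_N}(X^N)$ and $W\in\D(X)$, we set
\[
\deg_WA:=\sup\bigl\{k\mid \Hom^*_{\sym_N}(A,W^{\boxtimes k}\cdot A')\ne0\text{ for some }A'\in\D_{\sym_{N-k}}(X^{N-k})\bigr\}\,.
\]

\begin{theorem}\label{thm:A}
Assume \eqref{eq:A}.
\begin{enumerate}
\item The functor $I_{n,\ell}$ is fully faithful if and only if $n\ge d+\ell$.
\item For $N\ge d$ and $L=\lfloor (N-d)/2\rfloor$, the functors $I_{N-\ell,\ell}$ give a semi-orthogonal decomposition
\[
\D_{\sym_N}(X^N)=\bigl\langle\D(M),\D(M\times X),\D_{\sym_2}(M\times X^2),\dots,\D_{\sym_L}(M\times X^L),\cK_N\bigr\rangle
\]
where $\cK_N$ consists of the objects $A$ with $\deg_{\cU_t}A<N-L$ for all $t\in M$.
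\end{enumerate}
\end{theorem}

Embeddings of this form were known in the following cases:
\begin{itemize}
\item For $\ell=0$, this is \cite[Thm.~1.1 and Thm.~6.1]{Kr}.
\item For $M=X$ a curve and $\cU=\reg_\Delta$, they are given by Krug's categorical Nakajima operators \cite{KrNak}.
\item For $M$ a point, $\cU=\reg_X$ on a surface with $p_g=q=0$, and $\ell=1$, they are due to Krug and Sosna \cite{KS}.
\end{itemize}

To decompose $\cK_N$ further, one has to take direct sums of the $\cU_t$ and their deformations into account. We do this for moduli of sheaves. Fix a polarisation of $X$ and a numerical class $v$ with $\kappa:=-\chi(v,v)\ge0$. We say that a Gieseker semistable sheaf $U$ of class $mv$ has \emph{size} $|U|=m$, and denote the stack of these sheaves by $\fM_m$. Our assumption is that, for all $U,U'$ of size at most $N$,
\begin{equation}\label{eq:B}
\Ext^{\ge2}(U,U')=0\text{ and the Jordan--H\"older factors of $U$ have classes in $\mathbb Zv$.}\tag{B}
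\end{equation}
A fine moduli space of sheaves of size one then satisfies \eqref{eq:A} with $d=\kappa+1$. For primitive $v$, condition \eqref{eq:B} holds on curves, on $\mathbb P^2$ for sheaves of positive dimension, and on generically polarised del Pezzo surfaces for sheaves of positive rank.

Let $B\in\D(\fM_m)$, and let $U=U_1\oplus U_2$ be a point of $\fM_m$. Let $t\in\Gm$ act by $t^{-1}$ on $U_1$ and trivially on $U_2$. We call the resulting weights of the derived fibre $B_U$ its \emph{$U_1$-weights}. We say that $B$ has \emph{weight $n$} if all its $U$-weights equal $n$. Let $\IB(m,n)\subset\D(\fM_m)$ consist of the objects of weight $n$ whose $U_1$-weights are at most
\[
\frac{n}{m}|U_1|+\frac\kappa2|U_1||U_2|
\]
for all $U=U_1\oplus U_2$. These are the window categories, or quasi-BPS categories, of \v Spenko--Van den Bergh and P\u adurariu--Toda; see \cite{SvdB}, \cite{Pad}, \cite{PT}, \cite{BPT}. If the sheaves of size one have a fine moduli space $M$, then $\IB(1,n)\cong\D(M)$. Finally, set
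\begin{gather*}
\sigma(m,n):=\frac nm+\frac{\kappa m}2\,,\qquad
P_N:=\Bigl\{(m,n)\Bigm| 1\le m\le n\le N,\ n>\kappa m^2,\ \sigma(m,n)>\tfrac32\sqrt{\kappa N}\Bigr\}\,,\\
\cR_N:=\bigl\{A\in\D_{\sym_N}(X^N)\bigm|\deg_UA<n\text{ for all $(m,n)\in P_N$ and all $U$ of size $m$}\bigr\}\,.
\end{gather*}

\begin{theorem}\label{thm:B}
Assume \eqref{eq:B}. Then $\D_{\sym_N}(X^N)$ has a semi-orthogonal decomposition with one component
\begin{equation}\label{eq:component}
\IB(m_1,n_1)\boxtimes\dots\boxtimes\IB(m_h,n_h)\boxtimes\cR_\ell\,,\qquad \ell=N-n_1-\dots-n_h\,,
\end{equation}
for every $h\ge0$ and every sequence of pairs with
\[
(m_i,n_i)\in P_{N-n_1-\dots-n_{i-1}}\quad\text{and}\quad \frac{n_i}{m_i}-\frac{n_{i+1}}{m_{i+1}}>\frac\kappa2(m_i+m_{i+1})\,.
\]
\end{theorem}

Here, \eqref{eq:component} is the category of objects of $\D_{\sym_\ell}(\prod_i\fM_{m_i}\times X^\ell)$ which satisfy the weight conditions of $\IB(m_i,n_i)$ along the $i$-th factor and whose fibres over $\prod_i\fM_{m_i}$ lie in $\cR_\ell$.

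For torsion sheaves on a curve, $\cR_\ell=0$ for all $\ell>0$. The components are then exactly those of Polishchuk and Van den Bergh \cite[Thm.~B]{PvdB}; see Proposition \ref{prop:PvdB}. Thus, their decomposition and Krug's embeddings of moduli of bundles are instances of one theorem. For $\kappa>0$, we do not know a geometric model of the residual category $\cR_N$, and it is non-zero for bundles on a curve of genus at least two. However, it is small.

\begin{theorem}\label{thm:small}
Assume that \eqref{eq:B} holds for all $N$ and that the sheaves of size one have a non-empty fine moduli space. Then, for every $c>0$,
\[
\dim\HH_*(\cR_N)\big/\dim\HH_*\bigl(\D_{\sym_N}(X^N)\bigr)=O(N^{-c})\,.
\]
\end{theorem}

Our functors are versions in families of Bernstein's vertex operators on symmetric functions. The idea of correcting an induction functor by a complex of further induction and restriction functors appears in \cite{CL}, \cite{KrNak}, and \cite{Gon}. We express this complex as cohomology over a space of homomorphisms. The composition with the adjoint can then be computed by Teleman's quantisation theorem.

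The paper is structured as follows. Section \ref{sect:prelim} fixes notation. In Section \ref{sect:A}, we construct the functors, establish the main estimate, and prove Theorem \ref{thm:A} except for the necessity of the bound. Section \ref{sect:B} proves Theorem \ref{thm:B}, and Section \ref{sect:examples} contains examples. We study the residual category in Section \ref{sect:residual} and show the necessity in Section \ref{sect:necessity}.

\section{Preliminaries}\label{sect:prelim}

\subsection{General Conventions}

All functors are derived, including fibres and the global sections $\Gamma$. Points are $\kk$-points. We write $\QC(Y)$ for the $\infty$-category of quasi-coherent complexes on $Y$, and $\D(Y)$ for the perfect ones. We set $\fib(f)=\cone(f)[-1]$.

We treat the two hypotheses in parallel. In case \eqref{eq:B}, all sizes are at most $N$, and $\cU$ is the universal sheaf on $\fM_m\times X$. The stack $\fM_m$ is smooth of dimension $\kappa m^2$. Kernels, images, and cokernels of maps between sheaves having a size again have a size.

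In case \eqref{eq:A}, we set $\kappa=d-1$ and $\fM_1=M\times B\Gm$, with $\Gm$ acting on $\cU$ by scalars. The objects of size one are the $\cU_t$, and no larger sizes occur. A map $\psi\colon U\to W$ between two of them is zero or invertible. Its kernel and cokernel are understood to be $U$ and $W$ in the first case, and zero in the second.

In both cases, $\chi(U,W)=-\kappa|U||W|$, and $\fM_m$ is a quotient stack with a projective good moduli space. Hence, $\Gamma(\fM_m,-)$ preserves colimits, and push-forward along $\fM_m$ preserves bounded coherent complexes.

\subsection{Box Products and Evaluation}\label{subsect:eval}

By a \emph{tensor category}, we mean a presentably symmetric monoidal stable $\kk$-linear $\infty$-category. Tensor functors preserve colimits. Let
\[
\cP=\prod_{N\ge0}\cP_N\,,\qquad\cP_N=\QC([X^N/\sym_N])\,,
\]
with the induction product. By \cite{BFN}, $\QC(X)$ is self-dual and $\QC(X)^{\otimes N}\cong\QC(X^N)$. So $\cP$ is the free tensor category on $\QC(X)$. For every tensor category $\cT$, an object $E\in\cT\otimes\QC(X)$ therefore defines a tensor functor
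\[
\cP\to\cT\,,\qquad A\mapsto A(E):=\Gamma(X^N,A\otimes E^{\boxtimes N})^{\sym_N}\quad\text{for }A\in\cP_N\,.
\]
We extend it $\cT$-linearly to $\cT\otimes\cP$. This construction commutes with tensor functors $\cT\to\cT'$. The universal example is $\bE:=\reg_\Delta\in\cP_1\otimes\QC(X)$, for which $A(\bE)=A$.

For $W\in\D(X)$, put $W^*=W^\vee\otimes\omega_X[\dim X]$. For $A\in\cP_N$, we have
\[
A(\bE\oplus W^*)=\bigoplus_k\partial^k_WA\,,\qquad \partial^k_WA:=\mathrm{pr}_{X^{N-k}*}\bigl(A\otimes (W^*)^{\boxtimes k}\bigr)^{\sym_k}\in\cP_{N-k}\,.
\]
We use the same notation in families. The following properties will be needed.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} By Grothendieck duality, $\partial_W^k$ is left adjoint to $W^{\boxtimes k}\cdot(-)$. Thus, $\deg_WA$ is the largest $k$ with $\partial^k_WA\ne0$.
\item\label{E2} We have $\partial^k_{W\oplus W'}=\bigoplus_{a+b=k}\partial^a_W\partial^b_{W'}$ and $\partial^k_W(A\cdot A')=\bigoplus_{a+b=k}\partial^a_WA\cdot\partial^b_WA'$.
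\item\label{E3} For $U\in\QC(X)$, we have $\partial^a_W(U^{\boxtimes b})=S^a\Gamma(X,U\otimes W^*)\otimes U^{\boxtimes b-a}$, with graded symmetric powers. If $U$ is perfect, then $\Gamma(X,U\otimes W^*)=\Hom^*(U,W)^\vee$.
\item\label{E4} An exact triangle $E'\to E\to E''$ induces a finite filtration of $E^{\boxtimes N}$, hence of $A(E)$. The associated graded object is $A(E'\oplus E'')$, and the last quotient is $A(E'')$.
\end{enumerate}
We write $\deg_jA$ for the supremum of $\deg_WA$ over all $W$ of size $j$. Then $\deg_jA\le N$ and $\deg_0A\le0$. For a family $B\in\D_{\sym_\ell}(Y\times X^\ell)$, we set $\deg_jB=\sup_{y\in Y}\deg_jB_y$.

\subsection{The Quantisation Theorem}

Let a reductive group $\mathsf G$ with Lie algebra $\mathfrak g$ act on a smooth affine variety $Y$. Fix a character $\theta$ and an invariant norm on one-parameter subgroups. A point $y$ is unstable if there is a $\lambda$ with $\langle\theta,\lambda\rangle>0$ such that $\lim_{t\to0}\lambda(t)y$ exists. Each Kempf--Ness stratum of the unstable locus comes with a one-parameter subgroup $\lambda$ and a centre $Z_\lambda\subset Y^\lambda$. For $z\in Z_\lambda$, this $\lambda$ maximises $\langle\theta,\lambda\rangle/|\lambda|$ among the one-parameter subgroups under which $z$ has a limit; see \cite[Sect.~2.1]{HL}. For a virtual representation $R=\sum_aR_a$ of $\Gm$, let $\nu(R)=\sum_{a<0}|a|\dim R_a$.

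\begin{theorem}[{\cite{Tel}, \cite[Thm.~3.29 and Lem.~2.9]{HL}}]\label{thm:quant}
Let $F\in\D([Y/\mathsf G])$. Assume that, for every stratum and every $z\in Z_\lambda$, the $\lambda$-weights of $F_z$ are smaller than $\nu(T_zY-\mathfrak g)$. Then the restriction $\Gamma([Y/\mathsf G],F)\to\Gamma([Y^{ss}/\mathsf G],F)$ is an isomorphism.
\end{theorem}

\section{The Functors and the Proof of Theorem \ref{thm:A}}\label{sect:A}

In the first three subsections, we assume \eqref{eq:A} or \eqref{eq:B}, fix a size $m\ge 1$, and write $\fM=\fM_m$.

\subsection{Construction}

For $E\in\cT\otimes\QC(X)$, consider the free commutative algebra
\[
\cS_E:=\Sym\Gamma(X,E\otimes\cU)\in\cT\otimes\QC(\fM)\,.
\]
By duality on $X$, algebra maps $\cS_E\to R$ correspond to $R$-linear maps $R\otimes E\to R\otimes\cU^*$. So there is a universal map $f_E\colon\cS_E\otimes E\to\cS_E\otimes\cU^*$. We can evaluate any $B\in\QC(\fM)\otimes\cP$ on $\fib(f_E)$ in the tensor category of $\cS_E$-modules. We define
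\[
V(B):=\Gamma\bigl(\fM,B(\fib f_\bE)\bigr)\in\cP\,.
\]
Every step of this construction commutes with tensor functors in $\cT$. Applying the functor $A\mapsto A(E)$ thus gives
\begin{equation}\label{eq:VE}
V(B)(E)\cong\Gamma\bigl(\fM,B(\fib f_E)\bigr)\qquad\text{for every }E\,.
\end{equation}
Let $T_k(B):=\Gamma(\fM,\cU^{\lhd k}\cdot B)$. By \ref{E1}, this is the right adjoint of
\[
\partial_\cU^k\colon\D_{\sym_N}(X^N)\to\D_{\sym_{N-k}}(\fM\times X^{N-k})\,.
\]
Note that $\cU^*$ has weight $1$, so $\partial^k_\cU A$ has weight $k$.

\begin{lemma}\label{lem:filtration}
Let $B\in\QC(\fM)\otimes\cP_\ell$ have weight $n\ge0$. Then $V(B)$ has a finite filtration with graded pieces $T_{n+i}(\partial^i_{\cU[1]}B)$ for $0\le i\le\ell$, and with last quotient $T_n(B)$. If $B$ is perfect, then $V(B)\in\D_{\sym_{n+\ell}}(X^{n+\ell})$, and there is a natural isomorphism
\begin{equation}\label{eq:adj}
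\Hom^*(A,V(B))\cong\Hom^*(\partial^n_\cU A,B)
\end{equation}
for all $A\in\D_{\sym_{n+\ell}}(X^{n+\ell})$ with $\deg_mA\le n$.
\end{lemma}

\begin{proof}
We have $\cS_\bE=\bigoplus_b\cU^{\lhd b}$. By \ref{E4}, $B(\fib f_\bE)$ has a filtration with graded pieces $\bigoplus_b\cU^{\lhd b}\cdot\partial^i_{\cU[1]}B$. The $b$-th summand has weight $n+i-b$, so only $b=n+i$ contributes to $\Gamma(\fM,-)$. This gives the filtration and the perfectness. If $\deg_mA\le n$, then $\partial^{n+i}_\cU A=0$ for $i>0$, because all its fibres vanish. Hence, only the last quotient contributes to $\Hom^*(A,V(B))$.
\end{proof}

In case \eqref{eq:A}, we identify $\D_{\sym_\ell}(M\times X^\ell)$ with the objects of weight $n$ on $\fM\times X^\ell$, and define $I_{n,\ell}$ as the restriction of $V$. The lemma shows that $I_{n,0}=T_n=I_n$.

Now take $\cT=\QC(\fM)\otimes\cP$ and $E=\bE\oplus\cU^*$ in \eqref{eq:VE}. The right-hand side is the push-forward of an $\cS_E$-module on $\fM\times\fM$. We restrict this module to the diagonal, and then specialise $f_E$ to the projection $\bE\oplus\cU^*\to\cU^*$, whose fibre is $\bE$. This yields a map $V(B)(\bE\oplus\cU^*)\to B(\bE)=B$. For $B$ as in the lemma, its component in $\cP_\ell$ is a natural map
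\[
\varepsilon\colon\partial^n_\cU V(B)\to B\,.
\]

\subsection{The Stack of Homomorphisms}

Fix $W$ of size $j$. The complex $\Hom^*(\cU,W)$ on $\fM$ is perfect of amplitude $[0,1]$. So $\fH:=\Spec_\fM\cS_{W^*}$ is the derived stack of pairs $(U,\psi\colon U\to W)$, and $f_{W^*}=\psi^*$. Let $\fH^\circ\subset\fH$ be the open substack where $\ker\psi=0$. We call a point $(U,\psi)$ \emph{split} if $U=K\oplus U'$ with $K=\ker\psi\ne0$. We always denote the cokernel of $\psi$ by $Q$.

\begin{lemma}\label{lem:quant}
Let $G\in\D(\fH)$. If the $K$-weights of $G$ are greater than $\kappa|K||Q|$ at every split point, then $\Gamma(\fH,G)\to\Gamma(\fH^\circ,G)$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $\fM=[Y/\GL(\Lambda)]$. In case \eqref{eq:A}, we take $Y=M$ and $\Lambda=\kk$. In case \eqref{eq:B}, we replace the polarisation by a large multiple and take the usual open subscheme of a Quot scheme, which parametrises sheaves $U$ with an isomorphism $\Lambda\cong H^0(U(1))$; see \cite[Sect.~4.3]{HuL}. It suffices to prove the statement over each affine open subset of the good quotient of $Y$, so we may assume that $Y$ is affine.

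Represent $\Hom^*(\cU,W)$ by a complex $\cA^0\to\cA^1$ of equivariant vector bundles, and let $Y'$ be the total space of $\cA^0$. Then $\fH$ is the derived zero locus of a section of $\cA^1$, with embedding $\iota\colon\fH\to[Y'/\GL(\Lambda)]$. We apply Theorem \ref{thm:quant} to $\iota_*G$, with $\theta=\det$ and the standard norm.

We first determine the strata along $\fH$. Let $\lambda$ have weight spaces $\Lambda_a$. If a point of $Y$ has a limit in $Y$ under $\lambda$, then the subsheaves $U_{\ge a}\subset U$ generated by $\Lambda_{\ge a}$ form a filtration whose factors have sizes proportional to $\dim\Lambda_a$. Every filtration whose factors have a size arises in this way; compare \cite[Lem.~4.4.3]{HuL}. The pair $(U,\psi)$ has a limit if and only if, in addition, $U_{\ge1}\subset K=\ker\psi$. In case \eqref{eq:A}, the same holds with one-step filtrations. By the Cauchy--Schwarz inequality,
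\[
\frac{\langle\theta,\lambda\rangle}{|\lambda|}=\frac{\sum a\dim\Lambda_a}{(\sum a^2\dim\Lambda_a)^{1/2}}\le(\dim\Lambda_{\ge1})^{1/2}\le\Bigl(\frac{|K|}m\dim\Lambda\Bigr)^{1/2}\,.
\]
For $K\neq0$, equality holds exactly if $\lambda$ has a single positive weight, has no negative weight, and $U_{\ge1}=K$. Hence, the semistable part of $\fH$ is $\fH^\circ$. Moreover, a point $z$ of $\fH$ in a centre $Z_\lambda$ is split and, after rescaling, $\lambda(t)$ acts by $t$ on $K$ and trivially on $U'$.

At such a point, the part of negative $\lambda$-weight of the tangent complex $\Hom^*(U,U)[1]$ of $\fM$ is $\Hom^*(K,U')[1]$. That of $\Hom^*(U,W)$ is $\Hom^*(K,W)$. Both have weight $-1$, so
\[
\nu(T_zY'-\mathfrak g)-\nu(\cA^1_z)=-\chi(K,U')+\chi(K,W)=-\kappa|K||Q|\,.
\]
The fibre $(\iota_*G)_z$ is an iterated extension of the $G_z\otimes\wedge^b(\cA^1_z)^\vee[b]$. The $\lambda$-weights of the exterior powers are at most $\nu(\cA_z^1)$. Those of $G_z$ are the negatives of its $K$-weights, hence smaller than $-\kappa|K||Q|$. So the assumption of Theorem \ref{thm:quant} holds at $z$. Outside of $\fH$, the fibres of $\iota_*G$ vanish.
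\end{proof}

\begin{lemma}\label{lem:point}
If $j=m$, then $\fH^\circ\cong\Spec\kk$.
\end{lemma}

\begin{proof}
The stack $\fH^\circ$ is locally a zero locus of expected dimension $\dim\fM+\chi(U,W)=0$ in a smooth stack. So it suffices to identify its classical truncation, which parametrises isomorphisms $U\cong W$. In case \eqref{eq:B}, this is $\Spec\kk$ by the definition of $\fM$.

In case \eqref{eq:A}, let $W=\cU_s$. The truncation is a scheme with one point. A tangent vector consists of a map $\xi\colon\Spec\kk[\epsilon]\to M$ through $s$ and an isomorphism $\xi^*\cU\cong\cU_s\otimes\kk[\epsilon]$, up to $\kk[\epsilon]^\times$. It gives $I_n(\xi_*\reg)\cong I_n(\reg_s^{\oplus2})$ for all $n$. By \cite[Thm.~1.1]{Kr}, $\xi_*\reg\cong\reg_s^{\oplus2}$, so $\xi$ is constant. As $\Hom(\cU_s,\cU_s)=\kk$, the tangent vector is zero.
\end{proof}

\subsection{The Main Estimate}

Let $0\ne B\in\D_{\sym_\ell}(\fM\times X^\ell)$ have weight $n\ge0$. Let $w_i(B)$ be the supremum of its $U_1$-weights over all $U=U_1\oplus U_2$ with $|U_1|=i$. In particular, $w_0(B)=0$ and $w_m(B)=n$. For $0\le i\le\min\{j,m\}$, put
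\[
c_{ij}(B):=w_i(B)+\deg_{j-i}B+\kappa(m-i)(j-i)\,.
\]
For $B=0$, all these numbers are $-\infty$.

\begin{prop}\label{prop:key}
\begin{enumerate}
\item For every size $j$, we have $\deg_jV(B)\le\max_ic_{ij}(B)$.
\item If $c_{im}(B)<n$ for all $i<m$, then $\varepsilon\colon\partial_\cU^nV(B)\to B$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $W$ of size $j$ and $0\le k\le n+\ell$. For $E=\bE\oplus W^*$, we have $\cS_E=\cS_\bE\otimes\cS_{W^*}$. So we can regard $B(\fib f_E)$ as an object of $\QC(\fH)\otimes\cP$. Let $G$ be its component on $\fH\times X^{n+\ell-k}$. By \eqref{eq:VE},
\[
\partial^k_WV(B)\cong\Gamma(\fH,G)\,.
\]
On $\fH$, there is an exact triangle $\cS_\bE\otimes\cone(\psi)^*\to\fib f_E\to\cS_\bE\otimes\bE$. By \ref{E4}, $G$ has a finite filtration with graded pieces
\begin{equation}\label{eq:pieces}
\cU^{\lhd b}\cdot\partial^a_{\cone(\psi)}B\,,\qquad a-b=k-n\,.
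\end{equation}
In particular, $G$ is perfect.

Consider a split point $U=K\oplus U'$ with $|U'|=i<m$. Then $|K|=m-i$, $|Q|=j-i$, and $\cone(\psi)=K[1]\oplus Q$. By \ref{E2}, the fibre of \eqref{eq:pieces} is a direct sum of objects
\[
U^{\boxtimes b}\cdot\partial_{K[1]}^{a'}\partial_Q^{a''}B_U\,,\qquad a'+a''-b=k-n\,,\quad a''\le\deg_{j-i}B\,.
\]
The $K$-weights of $U^{\boxtimes b}$ are at least $-b$, those of $B_U$ are at least $n-w_i(B)$, and $\partial^{a'}_{K[1]}$ raises them by $a'$. So all $K$-weights of $G$ are at least
\[
k-w_i(B)-\deg_{j-i}B=\kappa|K||Q|+k-c_{ij}(B)\,.
\]
If $k>c_{ij}(B)$ for all $i<m$ with $i\le j$, Lemma \ref{lem:quant} therefore gives
\begin{equation}\label{eq:restrict}
\bigl(\partial_W^kV(B)\bigr)_x\cong\Gamma(\fH^\circ,G_x)\qquad\text{for all }x\in X^{n+\ell-k}\,.
\end{equation}

For (i), let $k>\max_ic_{ij}(B)$. If $j<m$, then $\fH^\circ$ is empty. Otherwise, $\cone(\psi)=Q$ has size $j-m$ at each point of $\fH^\circ$. There, \eqref{eq:pieces} vanishes, as $a\ge k-n>\deg_{j-m}B$. In both cases, \eqref{eq:restrict} shows that the perfect complex $\partial^k_WV(B)$ is zero.

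For (ii), let $j=m$ and $k=n$. By Lemma \ref{lem:point}, $\fH^\circ$ is the reduced point $(W,\mathrm{id})$. There, $\cone(\psi)=0$, and the only non-zero piece of \eqref{eq:pieces} is $B_W$, for $a=b=0$. By construction, the restriction map $\Gamma(\fH,G)\to B_W$ is the fibre of $\varepsilon$ at $W$. By \eqref{eq:restrict}, $\varepsilon$ is an isomorphism on all fibres, hence an isomorphism.
\end{proof}

\begin{cor}\label{cor:step}
Let $\cF\subset\D_{\sym_{n+\ell}}(X^{n+\ell})$ be a triangulated subcategory on which $\deg_m\le n$. Let $\cW\subset\D_{\sym_\ell}(\fM\times X^\ell)$ be a triangulated subcategory of objects of weight $n$ with $c_{im}<n$ for all $i<m$. If $\partial^n_\cU(\cF)\subset\cW$ and $V(\cW)\subset\cF$, then $V$ is fully faithful on $\cW$, and
\[
\cF=\bigl\langle V(\cW),\{A\in\cF\mid\deg_mA<n\}\bigr\rangle\,.
\]
\end{cor}

\begin{proof}
By \eqref{eq:adj}, $V\colon\cW\to\cF$ is right adjoint to $\partial^n_\cU$. By Proposition \ref{prop:key}(ii), $\partial_\cU^n\circ V\cong\mathrm{id}_\cW$. The existence of such an isomorphism implies that the counit is invertible; see \cite[Lem.~A1.1.1]{Joh}. So $V$ is fully faithful, and the fibre of the unit $A\to V\partial^n_\cU A$ lies in the kernel of $\partial^n_\cU$. This kernel is the second subcategory, and it is left-orthogonal to $V(\cW)$ by adjunction.
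\end{proof}

\begin{remark}\label{rem:param}
Let $Y$ be a finite product of stacks $\fM_i$. The functors $V$, $T_k$, $\partial_\cU^k$, the filtration of Lemma \ref{lem:filtration}, and $\varepsilon$ extend $\QC(Y)$-linearly to families over $Y$. The extensions preserve perfect complexes and commute with pull-back along maps $\Spec\kk\to Y$ and $B\Gm\to Y$. Since vanishing can be tested on fibres, Corollary \ref{cor:step} also holds for the categories of families over $Y$ with fibres in $\cF$ and $\cW$. It remains true if we impose the same bounds for the weights along $Y$ on both categories.
\end{remark}

\subsection{Proof of Sufficiency in Theorem \ref{thm:A}}

Assume \eqref{eq:A}, and let $N=n+\ell$ with $n\ge d+\ell$. Every $B$ of weight $n$ on $\fM_1\times X^\ell$ satisfies
\[
c_{01}(B)\le\ell+d-1<n\,,\qquad c_{11}(B)\le n\,.
\]
Set $\cF_n=\{A\in\D_{\sym_N}(X^N)\mid\deg_1A\le n\}$. By Proposition \ref{prop:key}(i), the image of $I_{n,\ell}$ lies in $\cF_n$. Corollary \ref{cor:step} shows that $I_{n,\ell}$ is fully faithful and that $\cF_n=\langle\mathrm{im}\,I_{n,\ell},\cF_{n-1}\rangle$. Since $\cF_N$ is the whole category and $\cF_{N-L-1}=\cK_N$, this also proves part (ii).\qed

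\section{Proof of Theorem \ref{thm:B}}\label{sect:B}

We filter $\D_{\sym_N}(X^N)$ by comparing the function $j\mapsto\deg_jA$ with the parabolas
\[
\varphi_\tau(j):=\tau j-\frac\kappa2j^2\,.
\]
Note that $\sigma(j,k)-\tau=(k-\varphi_\tau(j))/j$. The parabolas match Proposition \ref{prop:key} because of the identity
\begin{equation}\label{eq:parabola}
\varphi_\tau(i)+\varphi_\tau(m+j-i)-\varphi_\tau(m)+\kappa(m-i)(j-i)=\varphi_\tau(j)\,.
\end{equation}
We call $\tau$ \emph{large for $N$} if $\tau\ge1$ and $\tau>\frac32\sqrt{\kappa N}$. In this case, let $p(\tau,N)$ be the greatest integer $p\ge0$ with $\kappa p\le\tau$ and $\varphi_\tau(p)\le N$. The function $\varphi_\tau$ increases on $[0,p]$.

\begin{lemma}\label{lem:num}
Let $\tau$ be large for $N$, and $p=p(\tau,N)$.
\begin{enumerate}
\item We have $\varphi_\tau(j)>N$ for all integers $p<j\le2p$.
\item The pairs $(j,k)\in P_N$ with $\sigma(j,k)\ge\tau$ are exactly the pairs of integers with $1\le j\le p$ and $\varphi_\tau(j)\le k\le N$. In particular, $p\le N$.
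\item Let $\tau=\sigma(m,n)$ with $(m,n)\in P_N$, and $\tau'=\tau-\kappa m$. Then $\tau'$ is large for $N-n$, and we have $\varphi_{\tau'}(q)=\varphi_\tau(m+q)-n$ and $p(\tau',N-n)=p-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa=0$, all statements are immediate from $\varphi_\tau(j)=\tau j$ and $\tau\ge1$. Let $\kappa\ge1$.

For $\frac23\tau\le\kappa x\le\frac43\tau$, we have $\varphi_\tau(x)\ge4\tau^2/(9\kappa)>N$. Hence, $\kappa p<\frac23\tau$. If $p<j\le2p$, then either $\kappa j\le\tau$, and (i) holds by maximality of $p$, or $\tau<\kappa j<\frac43\tau$, and (i) holds by the same estimate.

If $(j,k)\in P_N$ and $\sigma(j,k)\ge\tau$, then $\kappa j<\sqrt{\kappa N}<\tau$ and $\varphi_\tau(j)\le k\le N$, so $j\le p$. Conversely, $1\le j\le p$ implies $\kappa j<\frac23\tau$, hence $\varphi_\tau(j)>\kappa j^2\ge j$. This proves (ii).

In (iii), we have $n=\varphi_\tau(m)$, which gives the formulas for $\varphi_{\tau'}$ and $p(\tau',N-n)$. From $n\ge\kappa m^2+1$, we get $\tau'\ge\frac{\kappa m}2+\frac1m\ge1$. Finally, $\tau'^2=\tau^2-2\kappa n>\frac94\kappa(N-n)$.
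\end{proof}

We order $P_N$ totally by setting $(j,k)\succ(m,n)$ if $\sigma(j,k)>\sigma(m,n)$, or if these numbers agree and $j>m$. For $\tau\in\mathbb R\cup\{\infty\}$, let
\[
\cR_N^{<\tau}:=\bigl\{A\in\D_{\sym_N}(X^N)\mid\deg_jA<k\text{ for all }(j,k)\in P_N\text{ with }\sigma(j,k)\ge\tau\bigr\}\,.
\]
In particular, $\cR_N^{<\infty}=\D_{\sym_N}(X^N)$.

\begin{prop}\label{prop:recursion}
For every $\tau_0$, the functors $V$ give a semi-orthogonal decomposition
\[
\cR_N^{<\tau_0}=\Bigl\langle\bigl(\IB(m,n)\boxtimes\cR_{N-n}^{<\sigma(m,n)-\kappa m}\bigr)_{(m,n)\in P_N,\ \sigma(m,n)<\tau_0}\,,\ \cR_N\Bigr\rangle
\]
where the pairs are listed in decreasing order.
\end{prop}

\begin{proof}
Fix $(m,n)\in P_N$. Then $\tau=\sigma(m,n)$ is large for $N$. Put $\varphi=\varphi_\tau$ and $p=p(\tau,N)$, so that $n=\varphi(m)$ and $m\le p$. It suffices to show that Corollary \ref{cor:step} applies to
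\[
\cF=\bigl\{A\mid\deg_jA<k\text{ for all }(j,k)\succ(m,n)\bigr\}\,,\qquad\cW=\IB(m,n)\boxtimes\cR_{N-n}^{<\tau-\kappa m}\,,
\]
since we can then descend through $P_N$.

By Lemma \ref{lem:num}(ii), the category $\cF$ is given by the conditions
\begin{equation}\label{eq:F}
\deg_jA\le\varphi(j)\quad\text{for }1\le j\le m\,,\qquad\deg_jA<\varphi(j)\quad\text{for }m<j\le p\,.
\end{equation}
We have $\frac nmi+\frac\kappa2i(m-i)=\varphi(i)$. So, by Lemma \ref{lem:num}(ii) and (iii), $\cW$ consists of the objects $B$ of weight $n$ with
\begin{equation}\label{eq:W}
w_i(B)\le\varphi(i)\quad\text{for }0\le i\le m\,,\qquad\deg_qB<\varphi(m+q)-n\quad\text{for }1\le q\le p-m\,.
\end{equation}

Let $A\in\cF$ and $B=\partial^n_\cU A$. For $U=U_1\oplus U_2$, the part of $B_U$ of $U_1$-weight $a$ is $\partial_{U_2}^{n-a}\partial^a_{U_1}A$. Hence, $w_i(B)\le\deg_iA$. Also, $\partial_Q^aB_U$ is a summand of $\partial^{n+a}_{U\oplus Q}A$, so $\deg_qB\le\deg_{m+q}A-n$ for $m+q\le p$. Thus, \eqref{eq:F} implies $B\in\cW$.

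Conversely, let $B\in\cW$. The second inequality of \eqref{eq:W} also holds for $p-m<q\le p$. Indeed, Lemma \ref{lem:num}(i) then gives $\deg_qB\le N-n<\varphi(m+q)-n$. By \eqref{eq:parabola}, we obtain $c_{ij}(B)\le\varphi(j)$ for all $j\le p$, with strict inequality whenever $i<j$. For $j=m$, this is the required bound $c_{im}(B)<n$ for $i<m$. For $j>m$, the inequality is strict for all $i$. So Proposition \ref{prop:key}(i) shows that $V(B)$ satisfies \eqref{eq:F}.
\end{proof}

To prove Theorem \ref{thm:B}, we apply the proposition with $\tau_0=\infty$. By Remark \ref{rem:param}, we can apply it again to the last factor of each component, and continue in this way. The process terminates, as the index of the last factor drops in each step. The condition for $(m_{i+1},n_{i+1})$ to follow $(m_i,n_i)$ is $\sigma(m_{i+1},n_{i+1})<\sigma(m_i,n_i)-\kappa m_i$, which is the inequality in the theorem.\qed

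\section{Examples}\label{sect:examples}

\subsection{Exceptional Objects}

An exceptional object satisfies \eqref{eq:A} with $M$ a point. For a surface $X$ with $p_g=q=0$, we can take $\reg_X$. Theorem \ref{thm:A} and the McKay correspondence then give
\[
\D(X^{[N]})=\bigl\langle\D(\Spec\kk),\D(X),\D(X^{[2]}),\dots,\D(X^{[\lfloor N/2\rfloor]}),\cK_N\bigr\rangle\,.
\]

\subsection{Torsion Sheaves on Curves}

Let $X=C$ be a curve and $v$ the class of a point. Then $\kappa=0$, the size is the length, and the good moduli space of $\fM_m$ is the symmetric product $C^{(m)}$.

\begin{prop}\label{prop:PvdB}
The non-zero components in Theorem \ref{thm:B} are indexed by the partitions $1^{\mu_1}2^{\mu_2}\cdots$ of $N$, and they are equivalent to $\D(C^{(\mu_1)}\times C^{(\mu_2)}\times\cdots)$.
\end{prop}

\begin{proof}
For $\ell>0$, we have $(1,1)\in P_\ell$. So an object of $\cR_\ell$ vanishes on $\{x\}\times C^{\ell-1}$ for all $x\in C$, and $\cR_\ell=0$. The conditions defining $\IB(m,n)$, applied to $U_1$ and to $U_2$, say that all $U_1$-weights equal $\frac nm|U_1|$. The closed points of $\fM_m$ are direct sums of skyscraper sheaves. Hence, \eqref{eq:component} vanishes unless all $n_i/m_i$ are integers. In that case, we twist by the $(n_i/m_i)$-th power of $\det\Gamma(C,\cU)$ on the $i$-th factor. We obtain the category of complexes such that the stabilisers of the closed points act trivially on the fibres. By \cite{Nev}, this is $\D(\prod_iC^{(m_i)})$. The integers $n_i/m_i$ decrease strictly, and they are the parts of a partition of $N$ with multiplicities $m_i$.
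\end{proof}

\subsection{Sheaves on Surfaces}

Let $M$ be one of the moduli spaces on a del Pezzo or Enriques surface $X$ considered in \cite[Sect.~4.4]{Kr}. Theorem \ref{thm:A} gives semi-orthogonal embeddings
\[
\D(M\times X^{[\ell]})\hookrightarrow\D(X^{[N]})\qquad\text{for }\dim M+2\ell\le N\,.
\]
Now let $X$ be a del Pezzo surface, and let $v$ be primitive of positive rank with $\chi(v,v)\le0$. The groups $\Ext^2$ in \eqref{eq:B} vanish by Serre duality and slope semistability. The condition on the Jordan--H\"older factors holds if the polarisation lies on no wall for $v,2v,\dots,Nv$; see \cite[Sect.~4.C]{HuL}. So Theorem \ref{thm:B} applies. On $\mathbb P^2$, the Hilbert polynomial determines the class. There, \eqref{eq:B} holds for all $N$, and also for primitive classes of one-dimensional sheaves.

\subsection{Bundles on Curves}

Let $C$ have genus $g\ge1$, and let $v$ have coprime rank $r\ge1$ and degree $e$. Then \eqref{eq:B} holds for all $N$, with $\kappa=r^2(g-1)$. So every slope $e/r$ gives a decomposition of $\D_{\sym_N}(C^N)$. Since
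\[
m\Bigl(\sigma(m,N)-\tfrac32\sqrt{\kappa N}\Bigr)=\bigl(\sqrt N-m\sqrt\kappa\bigr)\bigl(\sqrt N-\tfrac m2\sqrt\kappa\bigr)\,,
\]
for $g\ge2$ it involves every $m$ such that the moduli space $M_C(mr,me)$ of semistable bundles has dimension $\kappa m^2+1\le N$.

\begin{example}
Let $g=2$ and $(r,e)=(1,0)$, and let $J$ be the Jacobian. Then $P_5$ consists of $(1,5)\succ(1,4)\succ(2,5)\succ(1,3)$, and
\[
\D_{\sym_5}(C^5)=\bigl\langle\D(J),\D(J\times C),\IB(2,5),\D(J)\boxtimes\cR_2,\cR_5\bigr\rangle\,.
\]
The first component is Krug's, and the first two are those of Theorem \ref{thm:A}. The third lives on the stack of semistable bundles of rank $2$ and degree $0$.
\end{example}

\section{The Residual Category}\label{sect:residual}

For bundles of rank $r$ on a curve of genus $g\ge2$, the category $\cR_N$ is non-zero. Indeed, $(m,n)\in P_N$ implies $n>rm$. For a bundle $U$ of size $m$ and the small diagonal $\delta_n\colon C\to C^n$, the object $(\delta_n^!U^{\boxtimes n})^{\sym_n}$ is a shifted twist of $\wedge^nU=0$; see the proof of \cite[Prop.~5.4]{Kr}. Since $\delta_N$ factors through $\delta_n\times\mathrm{id}$, it follows that $\delta_{N*}\D(C)\subset\cR_N$ for $N\ge1$.

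\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $a_N$ and $r_N$ be the total dimensions of the Hochschild homology of $\D_{\sym_N}(X^N)$ and $\cR_N$. By the orbifold formula \cite{Bar},
\[
\sum_Na_Nq^N=\prod_{k\ge1}(1+q^k)^{b_-}(1-q^k)^{-b_+}
\]
where $b_+\ge1$ and $b_-$ are the sums of the even and of the odd Betti numbers of $X$. By \cite{Mei}, we have $a_N\sim\alpha N^\beta\exp(\gamma\sqrt N)$ for some constants $\alpha,\beta,\gamma$. So $a_{\ell+O(\sqrt\ell)}=O(a_\ell)$.

Fix integers $h\ge2$ and $b>\frac32\sqrt\kappa$, and let $s=\lceil\sqrt\ell\,\rceil$. For integers $0\le e_1,\dots,e_{h-1}<s$ and $e_h=-\sum_{i<h}e_i$, put
\[
n_i=(b+3h-2i)s+e_i\,.
\]
Then $n_i\ge bs$ and $n_i-n_{i+1}>s$. The number $N=\ell+\sum n_i=\ell+O(\sqrt\ell)$ does not depend on the $e_i$. For large $\ell$, all these $s^{h-1}$ sequences $(1,n_1),\dots,(1,n_h)$ thus occur in Theorem \ref{thm:B}. The corresponding components are the base change $\D(M^h)\boxtimes\cR_\ell$ in the sense of \cite{Kuz}, where $M$ is the moduli space of sheaves of size one. Additivity and the K\"unneth formula for Hochschild homology give $s^{h-1}r_\ell\le a_N=O(a_\ell)$. As $h$ is arbitrary, the theorem follows.
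\end{proof}

\section{Proof of Necessity of the Bound}\label{sect:necessity}

Assume \eqref{eq:A} and $n<d+\ell$. To finish the proof of Theorem \ref{thm:A}, we show that $I_{n,\ell}$ is not fully faithful.

First let $d=0$. The objects $\cU^{\boxtimes N}\otimes\rho_\lambda$, for the irreducible representations $\rho_\lambda$ of $\sym_N$, are exceptional and mutually orthogonal. We identify their classes with the Schur functions $s_\lambda$. By Lemma \ref{lem:filtration}, the class of $I_{n,\ell}(\cU^{\boxtimes\ell}\otimes\rho_\lambda)$ is $\sum_i(-1)^ih_{n+i}e_i^\perp s_\lambda$. This is the Jacobi--Trudi determinant of the sequence $(n,\lambda_1,\lambda_2,\dots)$; see \cite[Ch.~I.5, Ex.~29]{Mac}. For $\lambda=(n+1,1^{\ell-n-1})$, its first two rows agree. So an exceptional object is sent to an object of class zero, which cannot be exceptional.

From now on, let $d\ge1$, so that $\kappa=d-1\ge0$. Fix points $s\ne t$ of $M$.

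\begin{lemma}
There is a non-zero $F\in\QC(X)$ with $\Gamma(X,F\otimes\cU_s^*)=\Gamma(X,F\otimes\cU_t^*)=0$.
\end{lemma}

\begin{proof}
Let $Z_0=\cU_u$ for a third point $u$. We form the successive universal extensions
\[
Z_i\to Z_{i+1}\to\bigoplus_{x\in\{s,t\}}\Hom^1(\cU_x,Z_i)\otimes\cU_x\to Z_i[1]\,.
\]
For $x\in\{s,t\}$, induction and \eqref{eq:A} show that $\Hom^*(\cU_x,Z_i)$ is concentrated in degree $1$ and maps to zero in $\Hom^*(\cU_x,Z_{i+1})$. So $Z=\varinjlim Z_i$ satisfies $\Hom^*(\cU_x,Z)=0$. The maps $\Hom^0(\cU_u,Z_i)\to\Hom^0(\cU_u,Z_{i+1})$ are injective, hence $Z\ne0$. We take $F=Z\otimes\omega_X^{-1}$.
\end{proof}

Let $e=\max\{n-\kappa,0\}$. By assumption, $e\le\ell$. We consider
\[
A'=\cU_s^{\boxtimes e}\cdot F^{\boxtimes\ell-e}\in\cP_\ell\,,\qquad A=I_{n,\ell}(\reg_t\boxtimes A')\,,
\]
using that $I_{n,\ell}$ is defined on all quasi-coherent complexes. By Lemma \ref{lem:filtration}, \ref{E2}, and \ref{E3}, the object $\partial^k_{\cU_s}A$ has a filtration with graded pieces
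\[
\wedge^a(\kk^\kappa)[a]\otimes\cU_t^{\boxtimes n+i-a}\cdot\partial^b_{\cU_s}\partial^i_{\cU_t[1]}A'\,,\qquad a+b=k\,.
\]
By the choice of $F$, such a piece vanishes unless $b+i\le e$ and $a\le\min\{\kappa,n+i\}$. These inequalities force $k\le n$, with equality only for $(a,b,i)=(n-e,e,0)$. The piece for this triple is a shift of
\[
\wedge^{n-e}(\kk^\kappa)\otimes S^e\bigl(\Hom^*(\cU_s,\cU_s)^\vee\bigr)\otimes\cU_t^{\boxtimes e}\cdot F^{\boxtimes\ell-e}\ne0\,.
\]
Hence, $A'':=\partial^n_{\cU_s}A\ne0$, and $\partial^k_{\cU_s}A=0$ for $k>n$. The filtration of Lemma \ref{lem:filtration} and \ref{E1} now give
\[
\Hom^*\bigl(I_{n,\ell}(\reg_t\boxtimes A'),I_{n,\ell}(\reg_s\boxtimes A'')\bigr)\cong\Hom^*(A'',A'')\ne0\,,
\]
whereas $\Hom^*(\reg_t\boxtimes A',\reg_s\boxtimes A'')=0$. The functor $I_{n,\ell}$ preserves colimits and compact objects. If it were fully faithful on perfect complexes, it would be so on quasi-coherent ones, which is a contradiction.\qed

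\begin{remark}
The strict inequalities defining $P_N$ cannot be replaced by weak ones. For $\kappa>0$ and $N=\kappa m^2$, the pair $(m,N)$ turns both of them into equalities. Let $U\not\cong U'$ be stable of size $m$; such bundles exist on every curve of genus at least two. The skyscraper sheaves of weight $N$ at $U$ and $U'$ are orthogonal objects of $\IB(m,N)$. Their images under $V$ are $U^{\boxtimes N}$ and $U'^{\boxtimes N}$, and $\Hom^N_{\sym_N}(U^{\boxtimes N},U'^{\boxtimes N})=\wedge^N\Ext^1(U,U')\cong\kk$.
\end{remark}

\end{document}
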